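# Invariance principle and local limit theorems for reflecting Brownian motion on the Poisson Boolean cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reflecting Brownian motion on the unbounded component of a supercritical Poisson Boolean model of unit balls in $\mathbb R^d$. This domain has arbitrarily narrow necks. We prove the quenched invariance principle for every $d\ge2$ and every supercritical intensity, which answers a question of Takeuchi. The local limit theorem holds locally uniformly if and only if $d\le3$, and it holds at fixed points if and only if $d\le5$. For $d\ge6$, the heat kernel decays like $t^{-2-4/d+o(1)}$.

## 1 Introduction

Let $\omega$ be a Poisson point process on $\mathbb R^d$, $d\ge2$, with intensity $\lambda$. If $\lambda$ exceeds a critical value $\lambda_c$, the union of the open unit balls centered at the points of $\omega$ has a unique unbounded component $W$ ([MR]). We are interested in the long time behavior of the reflecting Brownian motion on $W$ and of its heat kernel $p_t(x,y)$, for a fixed realization of $\omega$.

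The corresponding questions for the supercritical Bernoulli cluster in $\mathbb Z^d$ have the same answers in all dimensions. The simple random walk satisfies the quenched invariance principle [SS, BB, MP], Gaussian estimates [Ba] and the local limit theorem [BH]. The continuum cluster has a feature which the Bernoulli cluster lacks. Two balls whose centers are at distance $2-h$ communicate through a neck of radius about $\sqrt h$, and $h$ can be arbitrarily small.

Annealed invariance principles for continuum clusters go back to Tanemura [Ta] and Osada and Saitoh [OS]. Takeuchi [T1, T2] proves the quenched invariance principle and the local limit theorem under an isoperimetric assumption which excludes narrow necks. For the Poisson model, his results apply after the balls of $W$ have been enlarged. He points out in [T2, Section 1] that the quenched invariance principle might fail on $W$ itself, and leaves this case open.

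We show that the quenched invariance principle holds on $W$ throughout the supercritical phase (Theorem 2.1). The necks do affect the heat kernel, and there are two thresholds in the dimension (Theorems 2.2 and 2.3):

| | $d=2,3$ | $d=4,5$ | $d\ge6$ |
|---|---|---|---|
| locally uniform local limit theorem | holds | fails | fails |
| local limit theorem at fixed $x,y$ | holds | holds | fails |
| order of $p_t(x,y)$ | $t^{-d/2}$ | $t^{-d/2}$ | $t^{-2-4/d+o(1)}$ |

Let us describe where the exponent comes from. For $d\ge3$, a neck with overlap $h$ has conductance of order $h^{(d-2)/2}$. The smallest overlap within distance $r$ of the origin is about $r^{-d}$. Hence the nearest ball that can hold the process for time $t$ lies at distance $r\approx t^{2/(d(d-2))}$. The process enters it with probability about $r^{2-d}/t=t^{-1-2/d}$. By symmetry, this ball contributes $t^{-2-4/d}$ to $p_t(x,x)$, which exceeds $t^{-d/2}$ exactly when $d\ge6$. This trapping mechanism was found by Berger, Biskup, Hoffman and Kozma [BBHK] for independent conductances on $\mathbb Z^d$. Boukhadra [Bo1, Bo2] develops it for conductances with polynomial tails. For those conductances, the threshold for uniform heat kernel bounds is given in [BKM].

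Our main tool is a mean value inequality on large cubes, valid in all dimensions (Proposition 2.4). As in the lattice works [M, BP], we isolate a well connected part of the cluster whose complement consists of small holes. Narrow necks obstruct the Sobolev inequality for general functions. For subsolutions, however, the maximum principle controls the values in a hole by those around it. We thus obtain a Sobolev inequality for subsolutions (Lemma 3.2), and this suffices for Moser's iteration. The invariance principle then follows by the corrector method. The use of Moser's iteration for correctors is taken from [ADS, CD], and its application to harmonic coordinates on small macroscopic cubes from [BS].

To estimate the heat kernel for $d\ge4$, let $A$ be the nonnegative Neumann Laplacian and $\varphi$ a bump function at $x$. We write
$$e^{-tA}\varphi=t^{-1}(1+tA)e^{-tA}u_t,\qquad u_t=(t^{-1}+A)^{-1}\varphi .$$
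The function $u_t$ is a subsolution away from $x$, and it is bounded by a multiple of $|y|^{2-d}$ even inside the traps (Lemma 6.2). By duality, the effect of all traps is then bounded by one weighted sum of local Poincaré constants (Lemma 6.4). A matching lower bound comes from the time spent in a single trap (Lemma 7.1).

Section 2 contains the setting and the statements. Proposition 2.4 is proved in Section 3 and the invariance principle in Section 4. Sections 5 and 6 prove the local limit theorems, and Section 7 proves their failure in higher dimensions. Three geometric lemmas are postponed to Section 8.

**Notation.**

1. $B(x,r)$ is the open Euclidean ball, and $B_\xi=B(\xi,1)$. We put $\Lambda(x,r)=x+(-r,r)^d$, $W(x,r)=W\cap\Lambda(x,r)$ and $W_r=W(0,r)$. Diameters and neighborhoods of sets refer to the maximum norm $|\cdot|_\infty$. We write $\langle z\rangle=1+|z|$.
2. $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(W)$. The average of $v$ on a ball $B$ is $v_B$, and
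$$\|v\|_{a;x,r}=\Big(r^{-d}\int_{W(x,r)}|v|^a\,dy\Big)^{1/a}.$$
3. We fix $q=2+1/d$ and $\nu=d(d-2)/2$. The scaling parameter $n$ is real. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $\lambda$.

## 2 Framework and main results

Throughout, $\lambda>\lambda_c$. The law of $\omega$ is $\mathbb P$, and $\theta=\mathbb P(0\in W)>0$. Almost surely, at every point of $\mathbb R^d$ the normals of the spheres $\partial B_\xi$, $\xi\in\omega$, passing through that point are linearly independent. Hence $W$ is locally the region below a Lipschitz graph, and $C_c^\infty(\mathbb R^d)|_W$ is dense in $H^1(W)$. The form
$$\mathcal E(f,g)=\int_W\nabla f\cdot\nabla g\,dy,\qquad f,g\in H^1(W),$$
is a regular, strongly local and conservative Dirichlet form on $L^2(\overline W)$. See [FOT, Section 5.7] for conservativeness.

Let $A$ be the associated nonnegative operator, $P_t=e^{-tA}$, and $X=(\{X_t\},\{\mathbf P_x\})$ the associated diffusion. Its generator inside $W$ is $\Delta$. We start $X$ from any $x\in W$ by running a free Brownian motion until it leaves a small ball. The transition density $p_t(x,y)$ is smooth, symmetric and strictly positive on $(0,\infty)\times W\times W$.

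**Theorem 2.1.** *Let $d\ge2$. There is a constant $\sigma=\sigma(d,\lambda)>0$ such that, almost surely, for every $x\in W$ the law of $\{n^{-1}X_{n^2t}\}_{t\ge0}$ under $\mathbf P_x$ converges weakly on $C([0,\infty);\mathbb R^d)$ to that of the Brownian motion with generator $\sigma\Delta$ started at $0$.*

We put $k_t(y)=(4\pi\sigma t)^{-d/2}\exp(-|y|^2/4\sigma t)$.

**Theorem 2.2.** *Almost surely, the following hold for every $x\in W$.*

(i) *If $d\le3$, then for every $K>1$,*
$$\lim_{n\to\infty}\ \sup_{1/K\le s\le K}\ \sup_{y\in W,\,|y|\le Kn}\big|n^dp_{n^2s}(x,y)-\theta^{-1}k_s(y/n)\big|=0 .$$

(ii) *If $d\ge4$, then*
$$\liminf_{t\to\infty}\ \inf_{y\in W,\,|y|\le\sqrt t}t^{d/2}p_t(x,y)=0,\qquad \limsup_{t\to\infty}\ \sup_{y\in W,\,|y|\le\sqrt t}t^{d/2}p_t(x,y)=\infty .$$

In particular, both Gaussian bounds fail when $d\ge4$.

**Theorem 2.3.** *Almost surely, the following hold for all $x,y\in W$.*

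(i) *If $d\le5$, then $\displaystyle\lim_{t\to\infty}t^{d/2}p_t(x,y)=\theta^{-1}(4\pi\sigma)^{-d/2}$.*

(ii) *If $d\ge6$, then $\displaystyle\lim_{t\to\infty}\frac{\log p_t(x,y)}{\log t}=-2-\frac4d$.*

Let $U\subset\mathbb R^d$ be bounded and open. A function $v\in H^1(W\cap U)$ is a *subsolution in $U$* if $\mathcal E(v,\eta)\le0$ for every nonnegative $\eta\in H^1(W)$ vanishing outside a compact subset of $U$. It is *harmonic* if $\pm v$ are subsolutions. For unbounded $U$, we require these properties in every bounded open subset. If $v$ is a subsolution, so is $(v-b)_+$ for $b\in\mathbb R$. So is $v^a$ for $a\ge1$, when $v$ is bounded and nonnegative. Nonnegative subsolutions satisfy the Caccioppoli inequality $\|\eta\nabla v\|\le2\|v\nabla\eta\|$ for Lipschitz $\eta$ with compact support in $U$.

Being a union of unit balls, $W$ satisfies the cone condition with a cone depending only on $d$. By [AF, Theorem 4.12],
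$$\|v\|_{L^q(W)}\le C\|v\|_{H^1(W)}.\tag{2.1}$$
Moser's iteration up to the reflecting boundary (cf. [FT], [Ma, Section 3]) turns (2.1) into the bound
$$\operatorname*{ess\,sup}_{W(y,\rho/2)}v\le C(d,\rho)\,\|v\|_{L^2(W(y,\rho))},\qquad y\in\mathbb R^d,\ 0<\rho\le1,\tag{2.2}$$
for nonnegative subsolutions in $\Lambda(y,\rho)$.

We need a scale invariant version of (2.2). We say that a statement about $(x,r)$ holds *on large cubes* if, almost surely, for every $K$ there is $r_0(\omega,K)$ such that it holds whenever $r\ge r_0$ and $|x|\le Kr$. The constants in such a statement do not depend on $K$.

**Proposition 2.4.** *On large cubes, every nonnegative subsolution $v$ in $\Lambda(x,2r)$ satisfies*
$$\operatorname*{ess\,sup}_{W(x,r)}v\le C\|v\|_{2;x,2r}.$$

## 3 Proof of Proposition 2.4

### 3.1 Blocks and local inequalities

Join $\xi,\xi'\in\omega$ by an edge if $|\xi-\xi'|<2$, and call $2-|\xi-\xi'|$ the *overlap* of this edge. We use the following result of Penrose and Pisztora ([PP]; see [P, Proposition 10.13]). For fixed $\varepsilon\in(0,1/2]$, with probability tending to one as $s\to\infty$, the graph on $\omega\cap[0,s]^d$ has exactly one component of diameter at least $\varepsilon s$.

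Let $N,M\ge10$. For $z\in\mathbb Z^d$, put $Q_z=Nz+[-N/2,N/2)^d$ and $Q_z^*=Nz+[-4N,4N]^d$. We call $z$ *good* if both of the following hold, and *bad* otherwise:

- The graph on $\omega\cap Q_z^*$ has exactly one component $\mathcal C_z$ of diameter at least $N/2$, and the graph on $\omega\cap Q_z$ has a component of diameter at least $N/2$.
- The set $\omega\cap Q_z^*$ has at most $M$ points, and every edge between them has overlap at least $1/M$.

These events have a range of dependence that does not depend on $N$ or $M$. Their probability is arbitrarily close to one if first $N$ and then $M$ is large. We fix $N$ and $M$ so that Lemma 8.2 below applies. Sites at $|\cdot|_\infty$-distance one are called $*$-adjacent. Good sites have two properties.

**(B1)** If $z$ is good, $\xi\in\omega\cap W$, and $\xi$ lies in the $2$-neighborhood of $Q_z$, then $\xi\in\mathcal C_z$. Indeed, an infinite path from $\xi$ has an initial segment in $Q_z^*$ of diameter at least $N/2$.

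**(B2)** If $z,z'$ are good and $*$-adjacent, then $\mathcal C_z\cap\mathcal C_{z'}\neq\emptyset$, because $Q_z\subset Q_z^*\cap Q_{z'}^*$.

Let $\mathcal G$ be the union of the infinite $*$-connected sets of good sites. By (B2), $\mathcal C_z\subset W$ for $z\in\mathcal G$. For $z\in\mathcal G$, put $H_z=\emptyset$ and $\Gamma_z=\{z\}$. For $z\notin\mathcal G$, let the *hole* $H_z$ be the $*$-component of $z$ in $\mathbb Z^d\setminus\mathcal G$, and let $\Gamma_z$ consist of the sites outside $H_z$ that are $*$-adjacent to it. By Lemma 8.2, $\Gamma_z$ is a $*$-connected subset of $\mathcal G$, and
$$L_z=10+\operatorname{diam}H_z$$
has an exponential tail. Here $\operatorname{diam}\emptyset=0$.

Put $V_z=\Lambda(Nz,NL_z)$ and $\mathcal S_z=\bigcup_{y\in\Gamma_z}\mathcal C_y$. Let $a_z(v)$ be the average of $v$ on the unit ball centered at the lexicographically first point of $\mathcal S_z$. We also define
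$$D_z(v)=L_z^{-d-1}\int_{W\cap V_z}|\nabla v|^2dy,\qquad \mu_z(v)=L_z^{-d-1}\int_{W\cap V_z}v^2dy .$$
We omit $v$ when it is clear. Since $y\in V_z$ implies $L_z\ge 10\vee|z-y/N|_\infty$, we have
$$\sum_zL_z^{-d-1}\mathbf 1_{V_z}\le C.\tag{3.1}$$
Thus a sum of the $D_z$ is bounded by a constant times the Dirichlet integral over the union of the corresponding sets $W\cap V_z$, and similarly for $\mu_z$.

**Lemma 3.1.** *There are stationary fields $w_z,T_z\ge1$ with the following properties. The variable $w_0$ has all moments, and $\mathbb E[T_0^s]<\infty$ for $0<s<2/(d-2)$ (for all $s>0$ if $d=2$). For $v\in H^1(W\cap V_z)$,*
$$|a_z|^2+\|v-a_z\|^2_{L^2(W\cap Q_z)}\le w_z\mu_z,\tag{3.2}$$
$$\|v-a_z\|^2_{L^2(W\cap Q_z)}+\|v-a_z\|^2_{L^q(W\cap Q_z)}\le T_zD_z.\tag{3.3}$$
*If $|z-z'|=1$ and $v\in H^1(W\cap(V_z\cup V_{z'}))$, then*
$$|a_z-a_{z'}|^2\le w_zD_z+w_{z'}D_{z'}.\tag{3.4}$$
*If $v$ is a subsolution in $V_z$, then*
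$$\operatorname*{ess\,sup}_{W\cap Q_z}v\le a_z+(w_zD_z)^{1/2}.\tag{3.5}$$

*Proof.* We take $w_z=CL_z^{3d+1}$ with $C$ large. Then (3.2) is immediate.

By (B2), the set $\mathcal S_z$ is connected through edges of overlap at least $1/M$. It has at most $CL_z^d$ points, and its balls lie in $V_z$. Lemma 8.1 along a path, together with the Poincaré inequality on a ball, gives
$$\|v-a_z\|^2_{L^2(B_\xi)}\le CL_z^{3d+1}D_z,\qquad\xi\in\mathcal S_z.\tag{3.6}$$
Let $|z-z'|=1$. Either both sites are in $\mathcal G$, or both are in the same hole, or one is on the boundary of the hole of the other. In each case $\mathcal S_z\cap\mathcal S_{z'}\ne\emptyset$, so (3.6) gives (3.4).

Let $v$ be a subsolution, and let $b$ be the right side of (3.5). For $y\in\Gamma_z$, every ball of $W$ meeting the $1$-neighborhood of $Q_y$ is centered in $\mathcal C_y$ by (B1), and there are at most $M$ such balls. Applying (2.2) to $(v-a_z)_+$ and using (3.6), we get $v\le b$ a.e. in the $1/2$-neighborhood of $Q_y$. This proves (3.5) for $z\in\mathcal G$.

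If $z\notin\mathcal G$, let $U=\bigcup_{y\in H_z}Q_y$. We have just seen that $(v-b)_+$ vanishes near $\partial U$. Hence $\eta=(v-b)_+\mathbf 1_U$ is an admissible test function, and $\mathcal E(\eta,\eta)=\mathcal E(v,\eta)\le0$. As $W$ is connected and unbounded, $\eta=0$. This proves (3.5).

For (3.3), let $n_z=\#(\omega\cap V_z)$, and let $h_z$ be the minimum of $1$ and the overlaps of all edges in $V_z$. Suppose that a ball $B_\xi$ of $W$ meets the $1$-neighborhood of $Q_z$. If $z\in\mathcal G$, then $\xi\in\mathcal S_z$. Otherwise, an infinite path from $\xi$ stays in the blocks of $H_z$ until it first visits a block of $\Gamma_z$, and there it is in $\mathcal S_z$ by (B1). With $R$ as in Lemma 8.1, we obtain in both cases
$$\|v-a_z\|^2_{L^2(B_\xi)}\le Cn_z^2R(h_z)\int_{W\cap V_z}|\nabla v|^2dy .$$
We sum over these balls and apply (2.1) to $v-a_z$ multiplied by a cutoff function. This gives (3.3) with $T_z=Cw_zn_z^3R(h_z)$.

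The variable $n_0$ has all moments. The expected number of edges in $\Lambda(0,N\ell)$ with overlap less than $\varepsilon$ is at most $C\ell^d\varepsilon$. Hence $\mathbb P(h_0<\varepsilon)\le\mathbb P(L_0>\ell)+C\ell^d\varepsilon$. Choosing $\ell=C\log(1/\varepsilon)$ shows that $\mathbb E[h_0^{-s}]<\infty$ for $s<1$. Hölder's inequality gives the claim on $T_0$. ∎

### 3.2 Sobolev inequalities on large cubes

By the Borel–Cantelli lemma, almost surely, for every $\varepsilon>0$,
$$L_z\le w_z\le C_{\omega,\varepsilon}\langle z\rangle^\varepsilon,\qquad T_z\le C_{\omega,\varepsilon}\langle z\rangle^{\nu+\varepsilon}.\tag{3.7}$$
We use the ergodic theorem in the following form. For an integrable stationary field, almost surely, its average over $nI$ converges to its mean for every cube $I\subset\mathbb R^d$. In particular, $\mathbf 1_W(n\,\cdot)\to\theta$ weakly-$*$ in $L^\infty(\mathbb R^d)$.

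Let $Z(x,r)$ be the lattice box of those $z$ for which $Q_z$ meets $\Lambda(x,r)$, and put $r'=r+\sqrt r$. For $|x|\le Kr$, the cube $\Lambda(x,2r)$ lies in one of finitely many cubes $r\Lambda(j,3)$, $j\in\mathbb Z^d$. Therefore, on large cubes,
$$r^{-d}\sum_{z\in Z(x,r)}w_z^a\le C(a)\quad\text{for each fixed }a>0 .$$
By (3.7), on large cubes we also have $V_z\subset\Lambda(x,r')$ for $z\in Z(x,r)$.

**Lemma 3.2.** *On large cubes, the following hold for $v\in H^1(W(x,r'))$.*

(i) *If $\bar a$ is the mean of $a_z(v)$ over $Z(x,r)$, then $|\bar a|\le C\|v\|_{2;x,r'}$ and*
$$\Big(r^{-d}\sum_{z\in Z(x,r)}|a_z-\bar a|^q\Big)^{1/q}\le Cr\|\nabla v\|_{2;x,r'}.\tag{3.8}$$

(ii) *If $v$ is a nonnegative subsolution in $\Lambda(x,r')$, or if $d\le3$ and $v$ is arbitrary, then*
$$\|v\|_{q;x,r}\le C\big(r\|\nabla v\|_{2;x,r'}+\|v\|_{2;x,r'}\big).\tag{3.9}$$

*Proof.* All sums are over $Z(x,r)$. The bound on $\bar a$ follows from (3.2), (3.1) and the Cauchy–Schwarz inequality. Let $s=dq/(d+q)\in(1,2)$. By the Sobolev–Poincaré inequality on a lattice box, (3.4) and Hölder's inequality, the left side of (3.8) is at most
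$$Cr\Big(r^{-d}\sum(w_zD_z)^{s/2}\Big)^{1/s}\le Cr\Big(r^{-d}\sum w_z^{s/(2-s)}\Big)^{(2-s)/2s}\Big(r^{-d}\sum D_z\Big)^{1/2}.$$
This proves (i).

For (ii), put $\tau_z=w_z$ in the first case and $\tau_z=T_z$ in the second. By (3.5) or (3.3),
$$\|v\|_{L^q(W\cap Q_z)}\le C|a_z|+C(\tau_zD_z)^{1/2}.$$
Let $\kappa=2-d+2d/q=2-d/(2d+1)$. We have $\kappa>3/2$, while $\nu\le3/2$ for $d\le3$. Hence (3.7) gives $\max\tau_z\le r^\kappa$ on large cubes in both cases. Since $q>2$,
$$\Big(r^{-d}\sum(\tau_zD_z)^{q/2}\Big)^{1/q}\le r^{\kappa/2-d/q}\Big(\sum D_z\Big)^{1/2}\le Cr\|\nabla v\|_{2;x,r'}.$$
Together with (i), this gives (3.9). ∎

*Proof of Proposition 2.4.* Put $\beta=q/2$ and $r_j=(5/4+2^{-j-1})r$. By (2.2), $v$ is bounded on $W(x,7r/4)$, so each $v^{\beta^j}$ is a subsolution there. Let $J$ be the least integer with $\beta^J\ge\log r$. Then $2^J$ is bounded by a power of $\log r$. Thus, for large $r$, we have $r_{j+1}'\le(r_j+r_{j+1})/2$ for all $j<J$.

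We apply (3.9) and the Caccioppoli inequality to $v^{\beta^j}$, and obtain
$$\|v\|_{2\beta^{j+1};x,r_{j+1}}\le(C2^j)^{\beta^{-j}}\|v\|_{2\beta^j;x,r_j},\qquad j<J .$$
Hence $\|v\|_{2\beta^J;x,r_J}\le C\|v\|_{2;x,2r}$. Finally, (2.2) and Hölder's inequality give
$$\operatorname*{ess\,sup}_{W(x,r)}v\le Cr_J^{\,d/(2\beta^J)}\|v\|_{2\beta^J;x,r_J}.$$
The factor $r_J^{\,d/(2\beta^J)}$ is bounded by the choice of $J$. ∎

## 4 Proof of Theorem 2.1

### 4.1 Harmonic coordinates

Write $\tau_y\omega=\omega-y$. Let $\mathcal D$ be the linear span of the smooth stationary fields
$$\zeta(x)=\int f(\tau_{x-y}\omega)\eta(y)\,dy,\qquad f\text{ bounded and measurable},\ \eta\in C_c^\infty(\mathbb R^d).$$
Let $\Psi_i$ be the orthogonal projection of the constant vector $-e_i$ onto the closure of $\{\nabla\zeta(0):\zeta\in\mathcal D\}$ in $L^2(\mathbf 1_{\{0\in W\}}\mathbb P;\mathbb R^d)$.

Choose $\zeta_k\in\mathcal D$ with $\nabla\zeta_k(0)\to\Psi_i$. Along a subsequence, almost surely, $\nabla\zeta_k\to\Psi_i(\tau_\cdot\omega)$ in $L^2(W_r)$ for all $r$. By (3.3) and (3.4), the functions $\zeta_k-a_0(\zeta_k)$ then converge in every $H^1(W_r)$. We call the limit $\chi_i$, and put $\Phi_i(y)=y_i+\chi_i(y)$.

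For $f,\eta,\zeta$ as above, stationarity gives
$$\mathbb E\big[f\,\mathcal E(\Phi_i,\eta)\big]=\mathbb E\big[(e_i+\Psi_i)\cdot\nabla\zeta(0);\,0\in W\big]=0 .$$
Letting $\eta$ run through a countable dense family, we see that $\Phi_i$ is almost surely harmonic in $\mathbb R^d$, in the sense of Section 2. In particular, it is smooth in $W$.

**Lemma 4.1.** *Almost surely, $\sup_{W_r}|\chi_i|=o(r)$ as $r\to\infty$.*

*Proof.* We drop the index $i$ from $\chi$ and $\Phi$. If $v$ has a stationary gradient, then (3.1) and stationarity give $\mathbb E[D_0(v)]\le C\,\mathbb E[|\nabla v(0)|^2;0\in W]$. By (3.4) and the Cauchy–Schwarz inequality, the stationary increments $a_{z+e_j}(\chi)-a_z(\chi)$ are therefore the $L^1(\mathbb P)$-limits of $a_{z+e_j}(\zeta_k)-a_z(\zeta_k)$. Hence they have mean zero.

Let $c_r$ be the mean of $a_z(\chi)$ over $Z(0,r)$. Interpolate $z\mapsto(a_z(\chi)-c_r)/r$ and rescale it to a fixed cube. By the ergodic theorem, the gradients of these functions are bounded in $L^1$ and tend to zero as distributions. By Rellich's theorem, the functions tend to zero in $L^1$. They are bounded in $L^q$ by (3.8), so
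$$r^{-d}\sum_{z\in Z(0,r)}|a_z(\chi)-c_r|^2=o(r^2).$$
Applying (3.5) to $\pm\Phi$, we get $|\chi-a_z(\chi)|\le CL_z+(w_zD_z(\Phi))^{1/2}$ on $W\cap Q_z$. Since $\sum_{Z(0,r)}D_z(\Phi)=O(r^d)$, it follows from (3.7) that $\|\chi-c_r\|_{2;0,r}=o(r)$.

Fix $\delta\in(0,1/4)$. For $x\in\Lambda(0,r/2)$, apply Proposition 2.4 to $(\pm(\Phi-x_i-c_r))_+$ in $\Lambda(x,2\delta r)$. This gives
$$\sup_{W(x,\delta r)}|\chi-c_r|\le C\delta r+C\delta^{-d/2}\|\chi-c_r\|_{2;0,r}.$$
Letting $r\to\infty$ and then $\delta\to0$, we see that the oscillation of $\chi$ on $W_{r/2}$ is $o(r)$. ∎

### 4.2 Proof of Theorem 2.1

We take a quasi-continuous version of $\Phi=(\Phi_1,\dots,\Phi_d)$ on $\overline W$. Since $\Phi$ is harmonic, the Fukushima decomposition [FOT, Sections 5.4 and 5.5] shows that $\Phi(X)$ is a continuous local martingale with
$$\langle\Phi_i(X),\Phi_j(X)\rangle_t=2\int_0^t\nabla\Phi_i\cdot\nabla\Phi_j(X_s)\,ds .$$
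This holds for quasi every starting point. It extends to every $x\in W$, because $\Phi$ is classically harmonic near $x$ and the exit distribution of a small ball does not charge polar sets.

Under $\mathbb P(\cdot\mid0\in W)\otimes\mathbf P_0$, the Markov process $\tau_{X_t}\omega$ is stationary, by the symmetry of $p_t$ and conservativeness. It is also ergodic. Indeed, suppose $F(\tau_{X_1}\omega)=F(\omega)$ almost surely. As $p_1>0$, the function $y\mapsto F(\tau_y\omega)$ is a.e. constant on $W$. The constant is a translation invariant function of $\omega$, hence deterministic. Consequently,
$$t^{-1}\langle\Phi_i(X),\Phi_j(X)\rangle_t\longrightarrow2\,\mathbb E\big[(e_i+\Psi_i)\cdot(e_j+\Psi_j)\mid0\in W\big]=:2\Sigma_{ij}.$$
For almost every $\omega$, this holds $\mathbf P_x$-a.s. for a.e. $x\in W$. By the Markov property at time $1$, it holds for every $x\in W$.

We have $e\cdot\Sigma e=\inf_{\zeta\in\mathcal D}\mathbb E[|e+\nabla\zeta(0)|^2\mid0\in W]$ for $e\in\mathbb R^d$. By rotation invariance, $\Sigma=\sigma I$. If $\sigma$ were zero, $\Phi$ would be constant on $W$, contrary to Lemma 4.1.

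By the martingale central limit theorem [EK, Theorem 7.1.4], $n^{-1}\Phi(X_{n^2\cdot})$ converges to the required Brownian motion. Lemma 4.1 gives $|X_t-\Phi(X_t)|\le C_{\omega,\varepsilon}+\varepsilon|\Phi(X_t)|$ for every $\varepsilon>0$. Hence $n^{-1}X_{n^2\cdot}$ has the same limit. ∎

## 5 Proof of Theorem 2.2 (i)

The next lemma holds in every dimension, and it is used again in Section 6.

**Lemma 5.1.** *Almost surely, the following holds. Let $U\subset\mathbb R^d$ be bounded and open, $f\in C(U)$, and $f_n\in H^1(W\cap nU)$. Assume that $\|f_n\|_\infty$ and $n^{2-d}\int_{W\cap nU}|\nabla f_n|^2dy$ are bounded as $n\to\infty$, and that*
$$n^{-d}\int_Wf_n(y)\eta(y/n)\,dy\to\theta\int f\eta\,dy,\qquad\eta\in C_c^\infty(U).$$
*Then $n^{-d}\int_{W\cap nI}|f_n(y)-f(y/n)|^2dy\to0$ for every compact $I\subset U$.*

*Proof.* Here constants may depend on $I$ and on the assumed bounds. Cover $I$ by at most $C\delta^{-d}$ cubes $J$ of a grid of small mesh $\delta$, so that the doubled cubes $J^*$ are relatively compact in $U$. Put $E_n(J)=n^{2-d}\int_{W\cap nJ^*}|\nabla f_n|^2dy$. Let $c_n$ be the mean of $a_z(f_n)$ over the blocks meeting $nJ$. By (3.8), with the sum taken over these blocks,
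$$n^{-d}\int_{W\cap nJ}|f_n-c_n|\,dy\le C\delta^{1+d/2}E_n(J)^{1/2}+n^{-d}\sum_z\|f_n-a_z\|_{L^1(W\cap Q_z)}.$$

For $b\in\mathbb N$, the blocks with $T_z\le b$ contribute $O(b^{1/2}/n)$ to the last term, by (3.3) and (3.1). The others contribute at most $C\,\mathbb P(T_0>b)+o(1)$, because $f_n$ is bounded. Thus the last term tends to zero.

By boundedness, the assumed convergence also holds for $\eta=\mathbf 1_J$. Moreover, $n^{-d}|W\cap nJ|\to\theta|J|$. Hence we may replace $c_n$ by the average $f_J$ of $f$ on $J$:
$$n^{-d}\int_{W\cap nJ}|f_n-f_J|\,dy\le C\delta^{1+d/2}E_n(J)^{1/2}+o(1).$$
By the Cauchy–Schwarz inequality, the sum of the right sides over $J$ is at most $C\delta+o(1)$. Letting $\delta\to0$ proves convergence in $L^1$. Boundedness gives convergence in $L^2$. ∎

*Proof of Theorem 2.2 (i).* Let $d\le3$. By (3.9), on large cubes every $v\in H^1(W)$ vanishing outside $\Lambda(y,r)$ satisfies
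$$\|v\|_{q;y,r}\le C(r\|\nabla v\|_{2;y,r}+\|v\|_{2;y,r}).$$
This inequality and Lipschitz cutoff functions are the only ingredients of Moser's parabolic mean value inequality ([SC, Section 5.2]). Hence, on large cubes, every nonnegative weak subsolution $u$ of the Neumann heat equation in $(t-r^2,t)\times\Lambda(y,r)$ satisfies
$$\operatorname*{ess\,sup}_{(t-r^2/4,\,t)\times W(y,r/2)}u\le Cr^{-d-2}\int_{t-r^2}^t\int_{W(y,r)}u .\tag{5.1}$$

Put $f_n(s,y)=n^dp_{n^2s}(x,y)$. Since $p_t(x,\cdot)$ has integral one, (5.1) shows that $f_n$ is bounded on $[1/K,K]\times W_{Kn}$, uniformly for large $n$. In particular, $p_t(x,x)=O(t^{-d/2})$. By the spectral theorem, $\|\nabla p_t(x,\cdot)\|^2\le Ct^{-1}p_t(x,x)$.

By these bounds and Theorem 2.1, Lemma 5.1 applies to $f_n(s,\cdot)$ with $f=\theta^{-1}k_s$, for each $s>0$. Dominated convergence gives, for every $K$,
$$n^{-d}\int_{1/K}^K\int_{W_{Kn}}|f_n(s,y)-\theta^{-1}k_s(y/n)|\,dy\,ds\to0.\tag{5.2}$$

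Fix $s_0>0$, $y_0\in\mathbb R^d$ and a small $\delta>0$. We apply (5.1) to $|n^dp_t(x,y)-\theta^{-1}k_{s_0}(y_0)|$, on the cylinder with top $(n^2s_0,ny_0)$ and radius $\delta n$. By (5.2), the upper limit of the right side is at most $C$ times the oscillation of $k$ on $[s_0-\delta^2,s_0]\times\Lambda(y_0,\delta)$. A compact subset of $(0,\infty)\times\mathbb R^d$ is covered by finitely many of the smaller cylinders. Letting $\delta\to0$ finishes the proof. ∎

## 6 Proof of Theorem 2.3 (i)

For $d\le3$, the assertion is contained in Theorem 2.2 (i). In this section and the next, we assume $d\ge4$ and fix $x\in W$. **Constants may now depend on $\omega$ and $x$.**

### 6.1 Estimates of the Green function

**Lemma 6.1.** *For $v\in H^1(W)$ and $r\ge1$,*
$$\Big(r^{-d}\sum_{z\in Z(0,r)}a_z(v)^2\Big)^{1/2}\le Cr^{1-d/2}\|\nabla v\|,\qquad\|v\|_{L^2(W_r)}\le C(r)\|\nabla v\|.$$

*Proof.* It suffices to consider large $r$. Let $\bar a(r)$ be the mean of $a_z$ over $Z(0,r)$. Lemma 3.2 (i) gives $|\bar a(r)-\bar a(2r)|\le Cr^{1-d/2}\|\nabla v\|$, and $\bar a(r)\to0$ as $r\to\infty$. Summing over dyadic scales, we get $|\bar a(r)|\le Cr^{1-d/2}\|\nabla v\|$. Now (3.8) gives the first inequality. The second follows from the first and (3.3). ∎

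Take $\rho>0$ with $B(x,3\rho)\subset W$. Let $\varphi\in C_c^\infty(B(x,\rho))$ be a probability density that is radial about $x$. We define
$$u_t=(t^{-1}+A)^{-1}\varphi=\int_0^\infty e^{-s/t}P_s\varphi\,ds,\qquad G=\int_0^\infty P_s\varphi\,ds,\qquad g=\int_0^\infty e^{-s}k_s\,ds .$$
Then $0\le u_t\uparrow G$ as $t\to\infty$. Each $u_t$ is bounded, has integral $t$, and satisfies
$$\mathcal E(u_t,v)+t^{-1}(u_t,v)=(\varphi,v),\qquad v\in H^1(W).\tag{6.1}$$
In particular, $u_t$ is a subsolution outside the support of $\varphi$.

**Lemma 6.2.**

(i) *$G(y)\le C\langle y\rangle^{2-d}$ on $W$. Consequently, $\|u_t\mathbf 1_{W\setminus W_r}\|^2\le Ctr^{2-d}$.*

(ii) *For every $\delta>0$, as $n\to\infty$,*
$$n^{-d}\int_{W\setminus W_{\delta n}}\big|n^{d-2}u_{n^2}(y)-\theta^{-1}g(y/n)\big|^2dy\to0 .$$

(iii) *$G(y)\ge c|y|^{2-d}$ for all $y\in W$ with $|y|$ large.*

*Proof.* (i) All bounds below are uniform in $t$. By (6.1) and Lemma 6.1, $\|\nabla u_t\|^2\le(\varphi,u_t)\le C\|\nabla u_t\|$. Thus $\|\nabla u_t\|\le C$, and $u_t$ is bounded in each $L^2(W_r)$. It is then bounded on each $W_r$. This follows from (2.2) away from $B(x,\rho)$, and from the interior estimate for $-\Delta u_t\le\varphi$ on $B(x,2\rho)$.

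For large $r$, let $m(r)$ be the supremum of $u_t$ on $W_{2r}\setminus W_r$. Testing (6.1) with $(u_t-m(r))_+\mathbf 1_{W\setminus W_r}$ shows that $u_t\le m(r)$ on all of $W\setminus W_r$. Put $v=u_t\wedge m(r/2)$. Then $v=u_t$ outside $W_{r/2}$, and
$$\|\nabla v\|^2=\mathcal E(u_t,v)\le(\varphi,v)\le m(r/2).$$
We apply Proposition 2.4 in the cubes $\Lambda(y,r/5)$ with $r\le|y|_\infty\le2r$, and then use (3.5), (3.7) and Lemma 6.1:
$$m(r)\le C\Big(r^{-d}\sum_{z\in Z(0,3r)}\big(a_z(v)^2+w_zD_z(v)\big)\Big)^{1/2}\le Cr^{1-d/2}m(r/2)^{1/2}.$$
So $b(r)=r^{d-2}m(r)$ satisfies $b(r)\le Cb(r/2)^{1/2}$ for $r\ge r_1$, where $r_1$ does not depend on $t$. Since $b$ is bounded on $[r_1/2,r_1]$, it is bounded on $[r_1,\infty)$. Letting $t\to\infty$ proves the bound on $G$. The second claim follows from $\int_Wu_t=t$.

(ii) Put $f_n=n^{d-2}u_{n^2}$. By (i) and the Caccioppoli inequality, $f_n$ satisfies the bounds of Lemma 5.1 on every relatively compact open $U\subset\mathbb R^d\setminus\{0\}$. By Theorem 2.1,
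$$n^{-d}\int_Wf_n(y)\eta(y/n)\,dy=\int_0^\infty e^{-s}\,\mathbf E_\varphi[\eta(X_{n^2s}/n)]\,ds\to\int g\eta\,dy,$$
where $\mathbf E_\varphi$ refers to the initial density $\varphi$. Thus Lemma 5.1 gives the convergence on $W_{Kn}\setminus W_{\delta n}$. By (i), $n^{-d}\int_{W\setminus W_{Kn}}f_n^2\le CK^{2-d}$. Since $g$ is square integrable at infinity, (ii) follows.

(iii) Letting $t\to\infty$ in (6.1), we see that $G$ is harmonic outside the support of $\varphi$. Let $b>0$ be the minimum of $\theta^{-1}g$ on $\{1/2\le|y|_\infty\le2\}$. On $W_{2n}\setminus W_{n/2}$, the subsolution $(b-n^{d-2}G)_+$ is at most $|f_n-\theta^{-1}g(\cdot/n)|$. By (ii) and Proposition 2.4, its supremum on $W\cap\{|y|_\infty=n\}$ tends to zero. ∎

### 6.2 The contribution of the traps

We first compare $p_t(x,\cdot)$ with $P_t\varphi$.

**Lemma 6.3.** *$\|p_t(x,\cdot)-P_t\varphi\|\le Ct^{-3/2}$ for $t\ge1$.*

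*Proof.* Let $\|h\|=1$ and $f=P_th$. As $\varphi$ is radial, $|f(x)-(\varphi,f)|\le C\sup_{B(x,\rho)}|\Delta f|$. By interior elliptic regularity, Lemma 6.1 and the spectral theorem,
$$\sup_{B(x,\rho)}|\Delta f|\le C\sum_{j=1}^d\|A^jf\|_{L^2(B(x,2\rho))}\le C\sum_{j=1}^d\|\nabla A^jf\|\le Ct^{-3/2}.$$
Since $f(x)-(\varphi,f)=(p_t(x,\cdot)-P_t\varphi,h)$, the lemma follows. ∎

Put $\psi(s)=(1+s)e^{-s}$, so that $0\le\psi\le1$ on $[0,\infty)$. Since $(1+tA)u_t=t\varphi$,
$$P_t\varphi=t^{-1}\psi(tA)(u_t\mathbf 1_{W_r})+t^{-1}\psi(tA)(u_t\mathbf 1_{W\setminus W_r}).\tag{6.2}$$
Let $\Theta(r)=r^{3-d/2}$ for $d=4,5$, and $\Theta(r)=\log r$ for $d\ge6$.

**Lemma 6.4.** *For $\varepsilon>0$ and $2\le r\le\sqrt t$,*
$$t^{-1}\|\psi(tA)(u_t\mathbf 1_{W_r})\|\le Ct^{-3/2}\Theta(r)+C_\varepsilon t^{-1-2/d+\varepsilon}.$$

*Proof.* Let $\|h\|=1$ and $v=\psi(tA)h$. Then $\|v\|^2+t\|\nabla v\|^2\le C$, so $\sum_z(tD_z+\mu_z)\le C$ by (3.1). By Lemma 6.2 (i), with sums over $Z(0,r)$,
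$$|(u_t\mathbf 1_{W_r},v)|\le C\sum\langle z\rangle^{2-d}|a_z|+C\sum\langle z\rangle^{2-d}\|v-a_z\|_{L^2(W\cap Q_z)}.$$
By Lemma 6.1, the shell $\ell\le\langle z\rangle<2\ell$ contributes at most $C\ell^{3-d/2}t^{-1/2}$ to the first sum. Hence that sum is at most $Ct^{-1/2}\Theta(r)$.

For the second sum, put $\alpha=4/d\in(0,1]$. By (3.2) and (3.3),
$$\|v-a_z\|^2_{L^2(W\cap Q_z)}\le(T_zD_z)^\alpha(w_z\mu_z)^{1-\alpha}\le t^{-\alpha}w_zT_z^\alpha\,(tD_z+\mu_z).$$
By the Cauchy–Schwarz inequality, the second sum is at most
$$Ct^{-2/d}\Big(\sum\langle z\rangle^{4-2d}w_zT_z^{\alpha}\Big)^{1/2}.\tag{6.3}$$

Take a rational $s\in(0,2/(d-2))$. As $d\ge4$, we have $s<\alpha$. By Lemma 3.1 and the ergodic theorem,
$$\sum_{\langle z\rangle<2\ell}T_z^\alpha\le\Big(\sum_{\langle z\rangle<2\ell}T_z^s\Big)^{\alpha/s}\le C_s\,\ell^{4/s}.$$
The exponent $4/s$ can be taken arbitrarily close to $2d-4$. Summing over dyadic shells and using (3.7) for $w_z$, we find that (6.3) is at most $C_\varepsilon t^{-2/d}r^{\varepsilon}$. The lemma follows by duality. ∎

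The second term in (6.2) is handled by homogenization.

**Lemma 6.5.** *For every $h\in L^2(\mathbb R^d)$,*
$$n^{-d/2}\big\|\psi(n^2A)\big(h(\cdot/n)\big)-\big(\psi(-\sigma\Delta)h\big)(\cdot/n)\big\|\to0 .$$

*Proof.* By the Stone–Weierstrass theorem, we may replace $\psi(s)$ by $e^{-js}$, $j\in\mathbb N$. By linearity and density, we may assume that $h\ge0$ is Lipschitz with compact support.

If $0\in W$, let $\delta_m(\omega)$ be the supremum over $n\ge m$ of the bounded Lipschitz distance between $k_j(y)dy$ and the law of $X_{n^2j}/n$ under $\mathbf P_0$. Otherwise put $\delta_m=0$. By Theorem 2.1, $\mathbb E[\delta_m]\to0$. For $n\ge m$ and $y\in W$,
$$\big|P_{n^2j}(h(\cdot/n))(y)-(k_j*h)(y/n)\big|\le C(h)\,\delta_m(\tau_y\omega).$$
By the ergodic theorem, the integral of the left side over $W_{Kn}$ is $o(n^d)$ for every $K$.

The two functions being compared are nonnegative, and both have integral $(\theta\int h+o(1))n^d$ over $W$. Hence the integral of the left side over all of $W$ is $o(n^d)$. Both functions are bounded, so the same holds for its square. ∎

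### 6.3 Proof of Theorem 2.3 (i)

Let $d\in\{4,5\}$, $t=n^2$ and $r=\delta n$ with $\delta\in(0,1)$. Since $1+2/d>d/4$, Lemma 6.4 bounds the norm of the first term in (6.2) by $(C\delta^{3-d/2}+o(1))n^{-d/2}$. The error in Lemma 6.3 is $o(n^{-d/2})$.

Put $g_\delta=g\mathbf 1_{\{|y|_\infty\ge\delta\}}\in L^2(\mathbb R^d)$. Applying Lemmas 6.2 (ii) and 6.5 to the second term in (6.2), we obtain
$$\limsup_{n\to\infty}n^{-d/2}\big\|n^dp_{n^2}(x,\cdot)-\theta^{-1}(\psi(-\sigma\Delta)g_\delta)(\cdot/n)\big\|\le C\delta^{3-d/2}.$$
As $\delta\to0$, we have $g_\delta\to g$ in $L^1(\mathbb R^d)$. The operator $\psi(-\sigma\Delta)$ is convolution with a Schwartz function. Therefore $\psi(-\sigma\Delta)g_\delta\to\psi(-\sigma\Delta)g=k_1$ in $L^2(\mathbb R^d)$, and
$$n^{-d/2}\big\|n^dp_{n^2}(x,\cdot)-\theta^{-1}k_1(\cdot/n)\big\|\to0 .$$
This holds for every $x\in W$. Using it for $x$ and $y$, we conclude that
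$$n^dp_{2n^2}(x,y)=n^d\big(p_{n^2}(x,\cdot),p_{n^2}(y,\cdot)\big)\to\theta^{-1}\int_{\mathbb R^d}k_1^2=\theta^{-1}k_2(0).\qquad∎$$

## 7 Proof of Theorem 2.2 (ii) and Theorem 2.3 (ii)

Lemma 8.3 below provides, for every $\varepsilon'>0$ and all large $r$, a function $\eta_r\in H^1(W)$ with
$$0\le\eta_r\le1,\qquad\int_W\eta_r\,dy\ge c,\qquad\|\nabla\eta_r\|^2\le r^{-\nu+\varepsilon'}.\tag{7.1}$$
It vanishes outside a unit ball contained in $\{r/3\le|y|\le r\}$. Note that $\nu\ge4$.

**Lemma 7.1.** *For large $r$ and all $t>0$,*
$$(u_t,\eta_r)\le Cr^{2-d}\big(t\,r^{-\nu+\varepsilon'}\big)^{1/2}.\tag{7.2}$$
*Given $\varepsilon>0$, let $r=t^{1/\nu+\varepsilon}$ and let $\varepsilon'$ be sufficiently small. Then, for large $t$,*
$$\int_t^\infty(P_s\varphi,\eta_r)\,ds\ge c\,t^{-2/d-(d-2)\varepsilon}.\tag{7.3}$$

*Proof.* For large $r$, the supports of $\varphi$ and $\eta_r$ are disjoint. Testing (6.1) with $\eta_r^2u_t$ gives
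$$t^{-1}\|\eta_ru_t\|^2+\|\eta_r\nabla u_t\|^2\le2\|\eta_r\nabla u_t\|\,\|u_t\nabla\eta_r\|.$$
Hence $\|\eta_ru_t\|^2\le t\|u_t\nabla\eta_r\|^2$. Now (7.2) follows from Lemma 6.2 (i) and (7.1).

For $r=t^{1/\nu+\varepsilon}$ and small $\varepsilon'$, the right side of (7.2) is $o(r^{2-d})$. By Lemma 6.2 (iii),
$$\int_t^\infty(P_s\varphi,\eta_r)\,ds\ge(G,\eta_r)-e\,(u_t,\eta_r)\ge cr^{2-d}.$$
Since $(d-2)/\nu=2/d$, this is (7.3). ∎

*Proof of Theorem 2.2 (ii).* The classical parabolic Harnack inequality in $B(x,3\rho)$, applied in the first variable of the heat kernel, gives
$$C^{-1}P_{s-1}\varphi(y)\le p_s(x,y)\le CP_{s+1}\varphi(y),\qquad s\ge2,\ y\in W .$$

Suppose that $p_s(x,y)\le Cs^{-d/2}$ for all large $s$ and all $y\in W$ with $|y|\le\sqrt s$. For small $\varepsilon$ we have $t^{1/\nu+\varepsilon}\le\sqrt t$, so the left side of (7.3) is at most $Ct^{1-d/2}$. This contradicts (7.3) for small $\varepsilon$, since $d/2-1>2/d$.

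Suppose next that $p_s(x,y)\ge cs^{-d/2}$ in the same range. Take $r=\sqrt t$ and $\varepsilon'=1$. Integration over $s\in[t,2t]$ gives $(u_t,\eta_r)\ge ct^{1-d/2}$. But (7.2) gives $(u_t,\eta_r)=o(t^{1-d/2})$, which is a contradiction. ∎

*Proof of Theorem 2.3 (ii).* Let $d\ge6$, so that $1+2/d<3/2\le d/4$. Put $F(t)=\|P_t\varphi\|$. We use (6.2) with $r=\sqrt t$. By Lemma 6.2 (i), the second term has norm at most $Ct^{-d/4}$. Together with Lemma 6.4, this gives
$$F(t)\le C_\varepsilon t^{-1-2/d+\varepsilon}\qquad(t\ge4).\tag{7.4}$$

On the other hand, (7.3) implies $\int_t^\infty F(s)\,ds\ge ct^{-2/d-(d-2)\varepsilon}$ for large $t$. Fix $\delta>0$. If $\varepsilon$ is small in terms of $\delta$, then (7.4) gives
$$\int_{t^{1+\delta}}^\infty F(s)\,ds\le C_\varepsilon t^{-(1+\delta)(2/d-\varepsilon)}=o\big(t^{-2/d-(d-2)\varepsilon}\big).$$
Since $F$ is nonincreasing, it follows that $t^{1+\delta}F(t)\ge ct^{-2/d-(d-2)\varepsilon}$ for large $t$. Thus $F(t)=t^{-1-2/d+o(1)}$. By Lemma 6.3,
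$$p_{2t}(x,x)=\|p_t(x,\cdot)\|^2=t^{-2-4/d+o(1)}$$
for every $x\in W$.

For $y\ne x$, the upper bound follows from $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$. The Harnack inequality along a path in $W$ from $x$ to $y$ gives $p_t(x,x)\le C(x,y)\,p_{t+1}(x,y)$ for $t\ge1$. This yields the lower bound. ∎

## 8 Proof of auxiliary lemmas

For $0<h\le2$, let $R(h)=h^{-(d-2)/2}$ if $d\ge3$, and $R(h)=\log(4/h)$ if $d=2$.

**Lemma 8.1.** *Let $B,B'$ be unit balls whose centers are at distance $2-h$. Then*
$$|v_B-v_{B'}|^2\le CR(h)\int_{B\cup B'}|\nabla v|^2dy,\qquad v\in H^1(B\cup B').$$

*Proof.* We may assume that $v$ is smooth. The set $B\cap B'$ contains a closed $(d-1)$-dimensional disc of radius $\sqrt h/2$. Let $\pi$ be the uniform probability measure on it. By [GT, Lemma 7.16],
$$|v(y)-v_B|\le C\int_B|y-x|^{1-d}|\nabla v(x)|\,dx,\qquad y\in B .$$
We integrate against $\pi$ and use the Cauchy–Schwarz inequality:
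$$\Big|\int v\,d\pi-v_B\Big|^2\le C\int_B|\nabla v|^2dx\iint\Big(\int_B|y-x|^{1-d}|y'-x|^{1-d}dx\Big)\pi(dy)\pi(dy').$$
The inner integral is at most $C|y-y'|^{2-d}$ for $d\ge3$, and at most $C\log(4/|y-y'|)$ for $d=2$. As the disc has dimension $d-1$, the double integral is at most $CR(h)$. The same estimate holds for $B'$. ∎

The next lemma is a standard contour estimate. For a finite $F\subset\mathbb Z^d$, let $\widehat F$ be the complement of the infinite $*$-component of $\mathbb Z^d\setminus F$. The *exterior boundary* of $F$ consists of the sites outside $\widehat F$ that are $*$-adjacent to $F$. It is $*$-connected whenever $F$ is ([Ti]).

**Lemma 8.2.** *Suppose that the probability of a site being bad is below a small constant depending only on $d$. Then, almost surely, each $H_z$ is finite and each $\Gamma_z$ is a $*$-connected subset of $\mathcal G$. Moreover, $\mathbb P(\operatorname{diam}H_0\ge\ell)\le Ce^{-c\ell}$.*

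*Proof.* There are at most $C(d)^m$ $*$-connected sets $F$ of size $m$ with $z\in\widehat F$. Each contains at least $c(d)m$ sites whose states are independent. Hence the probability that some such set of size at least $\ell$ is entirely bad is at most $Ce^{-c\ell}$. In particular, all bad $*$-clusters are finite, and only finitely many of them satisfy $z\in\widehat F$.

Let $z\notin\mathcal G$. Either $z$ is bad, or its good $*$-cluster is finite and has a bad, $*$-connected exterior boundary. In both cases $z\in\widehat F$ for some bad cluster $F$. Choose $F$ with $\widehat F$ maximal.

The exterior boundary of $F$ is good and $*$-connected. It lies in $\mathcal G$, since otherwise it would be surrounded by another bad cluster, contrary to maximality. No site of $\widehat F$ lies in $\mathcal G$. Therefore $H_z=\widehat F$, and $\Gamma_z$ is the exterior boundary of $F$. Finally, $\operatorname{diam}\widehat F\le\#F$. ∎

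**Lemma 8.3.** *Let $d\ge3$. Almost surely, for every $\varepsilon'>0$ and all large $r$, there is $\eta_r\in H^1(W)$ which satisfies (7.1) and vanishes outside a unit ball contained in $\{r/3\le|y|\le r\}$.*

*Proof.* Write $\omega$ as the union of independent Poisson processes $\omega'$ and $\omega''$ of positive intensities, with $\omega'$ supercritical. Call $y\in\mathbb R^d$ *exposed* if there is a point $\xi$ in the infinite cluster of $\omega'$ with $|y-\xi|=2$, and all other points of $\omega'$ are at distance more than $5/2$ from $y$.

We claim that $B(0,3)$ contains an exposed point with positive probability. With positive probability, some $\xi_0\in\omega'$ with $10\le|\xi_0|<12$ is joined to infinity through points outside $B(0,10)$. Condition on $\omega'\setminus B(0,10)$, and put $e=\xi_0/|\xi_0|$. With positive conditional probability, $\omega'\cap B(0,10)$ consists of eleven points, one very close to each of $0,e,\dots,10e$. These points are joined to $\xi_0$. If $\xi$ is the one close to $0$, then $\xi-2e$ is exposed. This proves the claim.

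By the ergodic theorem, almost surely for all large $k$, the annulus $\{0.8\cdot2^k\le|y|\le0.9\cdot2^k\}$ contains at least $c2^{kd}$ exposed points at mutual distances at least $10$. Fix a rational $\gamma\in(0,1)$, and put $h_k=2^{-(k+1)(d-\gamma)}$. For each of these points $y$, with its associated $\xi$, consider the event that $\omega''\cap B(y,3)$ consists of a single point $\xi''$, and that
$$|\xi''-y|<1/4,\qquad2-h_k<|\xi''-\xi|<2 .$$
Given $\omega'$, these events are independent, and each has probability at least $ch_k$. The probability that none occurs is at most $\exp(-c2^{k\gamma})$. By the Borel–Cantelli lemma, one of them occurs for every large $k$.

Let $2^k\le r<2^{k+1}$, and let $\xi,\xi''$ come from such an event. The ball $B=B_{\xi''}$ lies in $W\cap\{r/3\le|y|\le r\}$. The only other ball of the model that it meets is $B_\xi$, and their overlap is $h\le r^{-d+\gamma}$. By the parallelogram law, $\overline B\cap\overline{B_\xi}$ lies within Euclidean distance $\sqrt h$ of $m=(\xi+\xi'')/2$. Hence
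$$\eta_r(y)=\mathbf 1_B(y)\min\big\{1,\ (h^{-1/2}|y-m|-2)_+\big\}$$
vanishes near $W\cap\partial B$ and belongs to $H^1(W)$. For large $r$, it satisfies $\int_W\eta_r\ge|B|/2$ and
$$\|\nabla\eta_r\|^2\le Ch^{(d-2)/2}\le Cr^{-\nu+\gamma(d-2)/2}.$$
Choosing $\gamma$ small gives (7.1). ∎

## References

[AF] R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[ADS] S. Andres, J.-D. Deuschel and M. Slowik, Invariance principle for the random conductance model in a degenerate ergodic environment, *Ann. Probab.* 43 (2015).

[Ba] M. T. Barlow, Random walks on supercritical percolation clusters, *Ann. Probab.* 32 (2004).

[BH] M. T. Barlow and B. M. Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters, *Electron. J. Probab.* 14 (2009).

[BS] P. Bella and M. Schäffner, Quenched invariance principle for random walks among random degenerate conductances, *Ann. Probab.* 48 (2020).

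[BB] N. Berger and M. Biskup, Quenched invariance principle for simple random walk on percolation clusters, *Probab. Theory Related Fields* 137 (2007).

[BBHK] N. Berger, M. Biskup, C. E. Hoffman and G. Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

[BP] M. Biskup and T. M. Prescott, Functional CLT for random walk among bounded random conductances, *Electron. J. Probab.* 12 (2007).

[Bo1] O. Boukhadra, Heat-kernel estimates for random walk among random conductances with heavy tail, *Stochastic Process. Appl.* 120 (2010).

[Bo2] O. Boukhadra, On heat kernel decay for the random conductance model, arXiv:1710.00168.

[BKM] O. Boukhadra, T. Kumagai and P. Mathieu, Harnack inequalities and local central limit theorem for the polynomial lower tail random conductance model, *J. Math. Soc. Japan* 67 (2015).

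[CD] A. Chiarini and J.-D. Deuschel, Invariance principle for symmetric diffusions in a degenerate and unbounded stationary and ergodic random medium, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[FT] M. Fukushima and M. Tomisaki, Construction and decomposition of reflecting diffusions on Lipschitz domains with Hölder cusps, *Probab. Theory Related Fields* 106 (1996).

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[M] P. Mathieu, Quenched invariance principles for random walks with random conductances, *J. Stat. Phys.* 130 (2008).

[MP] P. Mathieu and A. Piatnitski, Quenched invariance principles for random walks on percolation clusters, *Proc. R. Soc. A* 463 (2007).

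[Ma] K. Matsuura, Doubly Feller property of Brownian motions with Robin boundary condition, *Potential Anal.* 53 (2020).

[MR] R. Meester and R. Roy, *Continuum Percolation*, Cambridge University Press, 1996.

[OS] H. Osada and T. Saitoh, An invariance principle for non-symmetric Markov processes and reflecting diffusions in random domains, *Probab. Theory Related Fields* 101 (1995).

[P] M. D. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[PP] M. D. Penrose and A. Pisztora, Large deviations for discrete and continuous percolation, *Adv. in Appl. Probab.* 28 (1996).

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[SS] V. Sidoravicius and A.-S. Sznitman, Quenched invariance principles for walks on clusters of percolation or among random conductances, *Probab. Theory Related Fields* 129 (2004).

[T1] Y. Takeuchi, Quenched invariance principle for a reflecting diffusion in a continuum percolation cluster, arXiv:2204.01288.

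[T2] Y. Takeuchi, Local central limit theorem for reflecting diffusions in a continuum percolation cluster, arXiv:2310.05482.

[Ta] H. Tanemura, Homogenization of a reflecting barrier Brownian motion in a continuum percolation cluster in $\mathbb R^d$, *Kodai Math. J.* 17 (1994).

[Ti] Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013).
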